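# A Short Proof of the Bugeaud–Laurent Theorem on Sturmian Continued Fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Laurent determined six exponents of Diophantine approximation in degree two for the real numbers whose partial quotients form a characteristic Sturmian word. We give a short, self-contained proof of their theorem, for every slope. The only combinatorial input is that two consecutive standard words commute up to their last two letters. We need no lower bound for the height of a quadratic number, no combinatorics of palindromes and no transference theorem.

## 1. Introduction

The approximation of a real number $\xi$ by algebraic numbers of degree at most two is measured by the exponents $w_2$ and $w_2^*$ of Mahler [9] and Koksma [8], and by four companion exponents defined by Bugeaud and Laurent [3]. We first recall their definitions.

Throughout, a *polynomial* is a non-zero polynomial $P$ with integer coefficients and degree at most two. Its height $H(P)$ is the largest absolute value of its coefficients. The letter $\alpha$ denotes an algebraic number of degree at most two, and $H(\alpha)$ is the height of its minimal polynomial over $\mathbf Z$. For an integer triple $\mathbf x=(x_0,x_1,x_2)$ with $x_0\ne0$, we put
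$$
L(\mathbf x)=\max\{|x_0\xi-x_1|,\ |x_0\xi^2-x_2|\}.
$$

**Definition 1.1.** *The exponents $w_2(\xi)$, $w_2^*(\xi)$ and $\lambda_2(\xi)$ are the suprema of the real numbers $w$ for which, respectively,*
$$
0<|P(\xi)|\le H(P)^{-w},\qquad 0<|\xi-\alpha|\le H(\alpha)^{-w-1},\qquad L(\mathbf x)\le |x_0|^{-w}
$$
*has infinitely many solutions. The exponents $\hat w_2(\xi)$, $\hat w_2^*(\xi)$ and $\hat\lambda_2(\xi)$ are the suprema of the real numbers $w$ for which, respectively,*
$$
\begin{aligned}
H(P)&\le X, &\quad 0<|P(\xi)|&\le X^{-w},\\
H(\alpha)&\le X, &\quad 0<H(\alpha)\,|\xi-\alpha|&\le X^{-w}\quad(\alpha\text{ real}),\\
0<|x_0|&\le X, &\quad L(\mathbf x)&\le X^{-w}
\end{aligned}
$$
*has a solution for every sufficiently large $X$.*

Allouche, Davison, Queffélec and Zamboni [1] proved that Sturmian continued fractions are transcendental by exhibiting very good quadratic approximations to them. Roy [12, 13] discovered that the Fibonacci continued fraction attains the bound $\hat\lambda_2\le(\sqrt5-1)/2$ of Davenport and Schmidt [4]. Bugeaud and Laurent [3] then computed all six exponents for every characteristic Sturmian continued fraction. Fischler [6] has since studied more general words with many palindromic prefixes. Poëls [10, 11] has recovered the result of [3] within a larger class of numbers, by means of the parametric geometry of numbers.

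The shortest earlier proof known to us is that of [3], with most of its Part 7 replaced by Jarník's identity $\hat\lambda_2=1-1/\hat w_2$ (see [7], or [2, Theorem 3.3]). It first shows by induction that certain prefixes of the Sturmian word are palindromes. From this it deduces a bound for the content of certain quadratic polynomials, and hence the order of magnitude of the height of the quadratic approximants. It also determines their distance to $\xi$ from both sides. Three further arguments then bound $w_2^*$, $w_2$ and $\hat w_2$ from above.

We show that the obvious *upper* bounds for the height of the approximants and for their distance to $\xi$ are enough, provided that two consecutive approximants are used together. A single inequality (Lemma 5.1) then bounds $w_2$, $w_2^*$, $\hat w_2$ and $\hat w_2^*$, and the same pair of approximants bounds $\hat\lambda_2$ (Lemma 6.2). The induction on palindromes is replaced by the identity $\operatorname{tr}(UV)=\operatorname{tr}(VU)$, and the growth estimate of [3, Part 4] by a contraction argument of a few lines. Jarník's identity is not used. Apart from elementary algebra, we assume only the textbook facts on continued fractions recalled in Part 2.

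Several ingredients are borrowed. The near-commutation of standard words is classical [5], and the periodic approximants come from [1]. Testing a polynomial at such an approximant by Liouville's inequality is done in [3, Part 6], and the use of two consecutive approximants is a familiar device in proofs of irrationality measures. The passage from symmetric matrices to simultaneous approximations is Roy's [12], and the triples we obtain are those of [3, Part 7]. A link between these symmetric matrices and commutators appears in [11, §3.1]. The vector product in Lemma 6.2 is a standard tool in transference arguments.

The theorem is stated in Part 2. Parts 3 and 4 contain one preliminary lemma each. The four exponents $w$ are computed in Part 5 and the two exponents $\lambda$ in Part 6. In Part 7 we observe that the height estimate of [3], which we do not need, follows from our inequalities.

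## 2. The theorem of Bugeaud and Laurent

Fix distinct positive integers $a$ and $b$, also regarded as letters, and a sequence $(s_k)_{k\ge1}$ of positive integers. The *standard words* are
$$
m_0=b,\qquad m_1=b^{s_1-1}a,\qquad m_{k+1}=m_k^{s_{k+1}}m_{k-1}\quad(k\ge1).
$$
For $k\ge1$, the word $m_k$ is a proper prefix of $m_{k+1}$. The limit $m_\varphi$ of these words is the characteristic Sturmian word of slope $\varphi=[0;s_1,s_2,\dots]$. From now on,
$$
\xi=[0;m_\varphi]\qquad\text{and}\qquad \sigma=\liminf_{k\to\infty}\,[0;s_k,s_{k-1},\dots,s_1].
$$

**Theorem 2.1** (Bugeaud and Laurent [3, Theorem 3.1]). *With the convention $2/0=+\infty$, we have*
$$
w_2(\xi)=w_2^*(\xi)=1+\frac2\sigma,\qquad \hat w_2(\xi)=\hat w_2^*(\xi)=2+\sigma,
$$
$$
\lambda_2(\xi)=1,\qquad \hat\lambda_2(\xi)=\frac{1+\sigma}{2+\sigma}.
$$

We collect the standard facts needed for the proof (see [14, Chapter I]). The constants implied by $\ll$ and $\gg$ depend at most on $a$ and $b$.

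To a non-empty word $u=\ell_1\cdots\ell_n$ on $\{a,b\}$ we attach the matrix
$$
M(u)=\begin{pmatrix}\ell_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}\ell_n&1\\1&0\end{pmatrix}=\begin{pmatrix}q&q'\\p&p'\end{pmatrix}.
$$
Here $p'/q'$ and $p/q$ are the last two convergents of $[0;u]$. We have $p,q'\ge1$ and $p'\ge0$. The largest entry is $q$, which we denote by $q(u)$; it increases strictly when a letter is appended to $u$. Since $M(uv)=M(u)M(v)$,
$$
q(u)q(v)\le q(uv)\le 2q(u)q(v). \tag{1}
$$
Every irrational number $\theta=[0;u,\dots]$ satisfies
$$
|q\theta-p|\le 1/q\qquad\text{and}\qquad |q'\theta-p'|\le 1/q. \tag{2}
$$
In particular, two such numbers differ by at most $2/q^2$. The number $\xi$ has bounded partial quotients, so it is badly approximable. Thus every integer triple with $x_0\neq0$ satisfies
$$
|x_0|\,L(\mathbf x)\ge |x_0|\,|x_0\xi-x_1|\gg1. \tag{3}
$$
Finally, for any polynomial $P$ and any complex numbers $y,z$ of modulus at most $2$, we clearly have
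$$
|P(y)-P(z)|\le5H(P)\,|y-z|. \tag{4}
$$

## 3. Growth of the denominators

Put $X_k=q(m_k)$. The sequence of positive integers $(X_k)_{k\ge1}$ is strictly increasing, so we may define $r_k\in[0,1)$ by
$$
X_k=X_{k+1}^{\,r_k}\qquad(k\ge1).
$$
Note that $r_k>0$ for $k\ge2$.

**Lemma 3.1.** *We have $\liminf_k r_k=\sigma$.*

*Proof.* Put $\sigma_k=[0;s_{k+1},\dots,s_1]$ and $d_k=|r_k-\sigma_k|\le1$. It suffices to show that $d_k$ tends to $0$. Let $k\ge2$ and write $s=s_{k+1}$. By (1),
$$
X_k^sX_{k-1}\le X_{k+1}\le(2X_k)^sX_{k-1}.
$$
Taking logarithms, we get $1/r_k=s+r_{k-1}+s\varepsilon_k$ with $0\le\varepsilon_k\le\log2/\log X_k$. Hence $r_k$ differs from $1/(s+r_{k-1})$ by at most $\varepsilon_k$. Since $\sigma_k=1/(s+\sigma_{k-1})$, it follows that
$$
d_k\le\frac{d_{k-1}}{(s+r_{k-1})(s+\sigma_{k-1})}+\varepsilon_k\le\frac{d_{k-1}}{1+d_{k-1}}+\varepsilon_k .
$$
As $\varepsilon_k$ tends to $0$, the number $d=\limsup_k d_k$ satisfies $d\le d/(1+d)$. Therefore $d=0$. ∎

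## 4. Almost commuting words

Define the words
$$
\pi_0=b^{s_1-1},\qquad \pi_k=m_k^{s_{k+1}}\pi_{k-1}\quad(k\ge1).
$$

**Lemma 4.1.** (i) *For $k\ge0$, the words $m_km_{k+1}$ and $m_{k+1}m_k$ are $\pi_kab$ and $\pi_kba$, in some order.*

(ii) *For $k\ge1$ and $0\le t\le s_{k+1}$, the word $m_k^t\pi_{k-1}$ is a prefix of both $m_\varphi$ and $m_km_km_k\cdots$. This applies in particular to $\pi_k$.*

*Proof.* We have $m_0m_1=\pi_0ba$ and $m_1m_0=\pi_0ab$. Multiplication on the left by $m_k^{s_{k+1}}$ turns $m_km_{k-1}$ into $m_km_{k+1}$, and $m_{k-1}m_k$ into $m_{k+1}m_k$. This gives (i) by induction.

For $k\ge1$, the word $m_{k+1}$ begins with $m_k$, so $m_{k+2}=m_{k+1}^{s_{k+2}}m_k$ begins with $m_{k+1}m_k$. By (i), $\pi_k$ is a prefix of $m_\varphi$. This is also true of $\pi_0$.

Write $s=s_{k+1}$. Comparing lengths, we see that $\pi_{k-1}$ is a prefix of $\pi_k=m_k^s\pi_{k-1}$. By iteration it is a prefix of $m_k^{ns}\pi_{k-1}$ for every $n$, hence of $m_km_k\cdots$. All the words $m_k^t\pi_{k-1}$ are then prefixes of $m_km_k\cdots$. Those with $t\le s$ are thus prefixes of $\pi_k$, and so of $m_\varphi$. ∎

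Since $q(ab)=q(ba)\ll1$, assertion (i) and (1) give
$$
q(\pi_k)\gg q(m_km_{k+1})\ge X_kX_{k+1}\qquad(k\ge1). \tag{5}
$$

## 5. The four exponents of quadratic approximation

For $k\ge2$, let $\alpha_k=[0;m_k,m_k,\dots]$. If $q,q',p,p'$ are the entries of $M(m_k)$, then $\alpha_k=(p+p'\alpha_k)/(q+q'\alpha_k)$. So $\alpha_k$ is the only positive root of
$$
P_k(T)=q'T^2+(q-p')T-p.
$$
This polynomial is irreducible over $\mathbf Q$, because $\alpha_k$ is irrational. By Lemma 4.1, the expansions of $\xi$ and $\alpha_k$ both begin with $\pi_k$. Using (2) and (5), we obtain
$$
H(\alpha_k)\le H(P_k)\le X_k\qquad\text{and}\qquad|\xi-\alpha_k|\ll(X_kX_{k+1})^{-2}. \tag{6}
$$

*The polynomials $P_k$ and $P_{k+1}$ are not proportional.* Otherwise we would have $\alpha_k=\alpha_{k+1}$, and one infinite word $m$ would satisfy $m=m_km=m_{k+1}m$. It would begin with both $m_km_{k+1}$ and $m_{k+1}m_k$, which are different words of the same length.

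We shall use Liouville's inequality in the following form. If $j\ge2$ and $P$ is a polynomial with $P(\alpha_j)\ne0$, then
$$
1\le 7H(P)X_j^2\,|P(\alpha_j)|. \tag{7}
$$
Indeed, let $\beta$ be the conjugate of $\alpha_j$ and $q'$ the leading coefficient of $P_j$. The resultant $q'^2P(\alpha_j)P(\beta)$ of $P_j$ and $P$, taken in formal degree two, is a non-zero integer. The formula for the sum of the roots of $P_j$ gives $|q'\beta|\le2X_j$, so that $|q'^2P(\beta)|\le7H(P)X_j^2$.

The four exponents are governed by the quantity
$$
Z_k=X_kX_{k+1}^2=X_k^{1+2/r_k}=X_{k+1}^{2+r_k}.
$$

**Lemma 5.1.** *There is a constant $c>0$ such that, for every $k\ge2$, every polynomial $P$ with $H(P)\le cX_{k+1}$ satisfies $|P(\xi)|\gg Z_k^{-1}$.*

*Proof.* We may assume that $c\le1$ and that the coefficients of $P$ are coprime. Write $H=H(P)$. If $P(\alpha_k)\ne0$, take $j=k$. Otherwise $\pm P$ is the minimal polynomial of $\alpha_k$, so that $H\le X_k$ and $P(\alpha_{k+1})\ne0$; then take $j=k+1$. In both cases,
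$$
P(\alpha_j)\ne0\qquad\text{and}\qquad HX_j^2\le Z_k .
$$
Now (7), (4) and (6) give
$$
1\ll HX_j^2\bigl(|P(\xi)|+H|\xi-\alpha_j|\bigr)\ll Z_k|P(\xi)|+\frac{H^2}{X_{j+1}^2}\le Z_k|P(\xi)|+c^2 .
$$
The lemma follows when $c$ is small enough. ∎

**Corollary 5.1.** *We have $w_2(\xi)=w_2^*(\xi)=1+2/\sigma$ and $\hat w_2(\xi)=\hat w_2^*(\xi)=2+\sigma$.*

*Proof.* By Lemma 5.1, no polynomial vanishes at $\xi$. So the numbers $\alpha_k$, which tend to $\xi$, are all different from $\xi$, and there are infinitely many of them. Moreover, (4) applied to the minimal polynomial of a number $\alpha$ with $|\xi-\alpha|\le1$ gives the usual inequalities
$$
w_2^*(\xi)\le w_2(\xi)\qquad\text{and}\qquad\hat w_2^*(\xi)\le\hat w_2(\xi).
$$
We bound the left-hand sides from below and the right-hand sides from above, using Lemma 3.1 each time.

By (6), we have $H(\alpha_k)\le X_k$ and
$$
H(\alpha_k)\,|\xi-\alpha_k|\ll Z_k^{-1}=X_k^{-1-2/r_k}=X_{k+1}^{-2-r_k}.
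$$
The first expression for $Z_k^{-1}$ gives $w_2^*(\xi)\ge1+2/\sigma$. The second gives $\hat w_2^*(\xi)\ge2+\sigma$, on choosing $\alpha=\alpha_k$ when $X_k\le X<X_{k+1}$.

For $X=cX_{k+1}$, Lemma 5.1 shows that $|P(\xi)|\gg X^{-2-r_k}$ whenever $H(P)\le X$. Hence $\hat w_2(\xi)\le2+\sigma$.

Finally, given a polynomial $P$ of large height, choose $k$ with $cX_k<H(P)\le cX_{k+1}$. The same lemma gives
$$
|P(\xi)|\gg X_k^{-1-2/r_k}\ge(H(P)/c)^{-1-2/r_k}.
$$
Hence $w_2(\xi)\le1+2/\sigma$ if $\sigma>0$. For $\sigma=0$ this bound is trivial. ∎

## 6. The two exponents of simultaneous approximation

We first construct good triples, and then show that no triple does substantially better at the critical scales.

**Lemma 6.1.** *Let $u=m_k^t\pi_{k-1}$, with $k\ge2$ and $0\le t\le s_{k+1}$. There is an integer triple $\mathbf x$ with $x_0=q(u)$ and $L(\mathbf x)\le2/q(u)$.*

*Proof.* Put $v=m_k^tm_{k-1}$. By Lemma 4.1 (i), the words $m_kv$ and $vm_k$ are $uab$ and $uba$, in some order. Their matrices $M(m_k)M(v)$ and $M(v)M(m_k)$ have the same trace. Writing $q,q',p,p'$ for the entries of $M(u)$, we get
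$$
0=\operatorname{tr}\bigl(M(uab)-M(uba)\bigr)=\operatorname{tr}\left[\begin{pmatrix}q&q'\\p&p'\end{pmatrix}\begin{pmatrix}0&a-b\\b-a&0\end{pmatrix}\right]=(a-b)(p-q').
$$
So $p=q'$, and therefore
$$
q\xi^2-p'=\xi(q\xi-p)+(q'\xi-p').
$$
Since $u$ is a prefix of $m_\varphi$, it follows from (2) that the triple $\mathbf x=(q,p,p')$ satisfies $L(\mathbf x)\le2/q$. ∎

**Lemma 6.2.** *There is a constant $\rho>0$ such that, for every $k\ge2$, every integer triple $\mathbf x$ with $0<|x_0|\le\rho Z_k$ satisfies $L(\mathbf x)>\rho\,(X_kX_{k+1})^{-1}$.*

*Proof.* Suppose that $0<|x_0|\le\rho Z_k$ and $L(\mathbf x)\le\rho(X_kX_{k+1})^{-1}$. We may assume that the coordinates of $\mathbf x$ are coprime. Let $j$ be $k$ or $k+1$, and identify $P_j=c_0+c_1T+c_2T^2$ with the vector $(c_0,c_1,c_2)$. By (4) and (6), we have $|P_j(\xi)|\ll Z_j^{-1}\le Z_k^{-1}$. Hence
$$
|c_0x_0+c_1x_1+c_2x_2|\le|x_0|\,|P_j(\xi)|+2X_jL(\mathbf x)\ll\rho .
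$$
If $\rho$ is small, the integer on the left vanishes. So $\mathbf x$ is orthogonal to the linearly independent vectors $P_k$ and $P_{k+1}$. Their vector product is then a non-zero integer multiple of $\mathbf x$, whence $|x_0|\le2X_kX_{k+1}$. This gives $|x_0|L(\mathbf x)\le2\rho$, which contradicts (3) when $\rho$ is small enough. ∎

**Corollary 6.1.** *We have $\lambda_2(\xi)=1$ and $\hat\lambda_2(\xi)=(1+\sigma)/(2+\sigma)$.*

*Proof.* Lemma 6.1 gives $\lambda_2(\xi)\ge1$, and (3) gives $\lambda_2(\xi)\le1$.

Put $\mu_k=(1+r_k)/(2+r_k)$, so that $X_kX_{k+1}=Z_k^{\mu_k}$. As $\mu_k$ is a continuous increasing function of $r_k$, Lemma 3.1 gives
$$
\liminf_k\mu_k=\frac{1+\sigma}{2+\sigma}.
$$
For $X=\rho Z_k$, Lemma 6.2 shows that $L(\mathbf x)\gg X^{-\mu_k}$ whenever $0<|x_0|\le X$. Hence $\hat\lambda_2(\xi)\le\liminf_k\mu_k$.

Conversely, let $X$ be large, and choose $k$ with $q(\pi_{k-1})\le X<q(\pi_k)$. One of the words $u=m_k^t\pi_{k-1}$ with $0\le t<s_{k+1}$ satisfies $q(u)\le X<q(m_ku)$. By (1) and (5), we have $q(u)\ge q(\pi_{k-1})\gg X_k^{1+r_{k-1}}$. Therefore
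$$
X<2X_k\,q(u)\ll q(u)^{1+1/(1+r_{k-1})}=q(u)^{1/\mu_{k-1}}.
$$
The triple of Lemma 6.1 thus satisfies $0<x_0\le X$ and $L(\mathbf x)\ll X^{-\mu_{k-1}}$. Since $k$ tends to infinity with $X$, we obtain $\hat\lambda_2(\xi)\ge\liminf_k\mu_k$. ∎

Corollaries 5.1 and 6.1 together prove Theorem 2.1.

## 7. A remark on heights

The proof in [3] depends on the lower bound $H(\alpha_k)\gg X_k$, which is derived there from the palindromic structure of $m_k$ ([3, Lemma 6.1]). We have not used this bound, but it follows at once from the above. Apply (7) to the minimal polynomial of $\alpha_k$, with $j=k+1$. By (4) and (6),
$$
1\ll H(\alpha_k)^2X_{k+1}^2\,|\alpha_k-\alpha_{k+1}|\ll H(\alpha_k)^2X_k^{-2}.
$$
This also explains why the upper bounds (6) suffice. They already place $\alpha_k$ and $\alpha_{k+1}$ as close to each other as Liouville's inequality allows, up to a constant factor.
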